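\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\fhw}{\mathsf{fhw}}
\newcommand{\core}{\mathit{core}}
\newcommand{\val}{\mathit{val}}
\newcommand{\eps}{\varepsilon}
\setlist{noitemsep,topsep=3pt}

\title{The Optimal Parameter Dependence\\ for Fractional Hypertree Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanzinger, Razgon and Unterberger proved that testing whether a hypergraph has $f$-width at most $k$ is fixed-parameter tractable in $k$, the rank and the degree, for every \emph{manageable} width function $f$. Their theorem covers generalised hypertree width ($\ghw$) and fractional hypertree width ($\fhw$), and its best explicit running time is fourfold exponential in the parameters. We give a linear-time algorithm with doubly exponential parameter dependence for all manageable functions, and we show that two exponentials are necessary unless $\mathrm{FPT}=\mathrm{W}[1]$. On $n$-vertex hypergraphs of rank and degree at most $d$, the algorithm takes time $2^{d^{O(k)}}n$ for $\ghw$ and $2^{d^{O(dk)}}n$ for $\fhw$. The bound for $\fhw$ is optimal: the top exponent cannot be made sublinear in $k$, even for rank three and constant degree, and it cannot be made sublinear in $d$. The optimal dependence for $\ghw$ alone remains open.
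\end{abstract}

\section{Introduction}

Many width measures of hypergraphs arise in the same way. One fixes a cost function $f$ on vertex sets and looks for a tree decomposition whose most expensive bag is as cheap as possible. The resulting cost is the \emph{$f$-width}. Counting vertices leads to treewidth. The edge cover number $\rho$ leads to generalised hypertree width~\cite{GMS}, and the fractional edge cover number $\rho^*$ leads to fractional hypertree width~\cite{GM}. The last two measures give the exponent in the running time of decomposition-based algorithms for conjunctive queries and constraint satisfaction.

Treewidth at most $k$ can be tested in time $2^{O(k^3)}n$~\cite{Bod,BK}. In contrast, testing $\ghw(H)\le 2$ or $\fhw(H)\le 2$ is NP-hard~\cite{GLPR}, so fixed-parameter tractable (FPT) algorithms need further parameters. The first such algorithms were approximations, for bounded rank~\cite{Raz} and for bounded edge intersections~\cite{LR}. Korchemna et al.~\cite{KLSSX} gave polynomial-time approximations. Recently, Kenig~\cite{Ken} approximated $\fhw$ within a factor of $4$ in time $2^{O((kr)^2\log(kr+2))}\|H\|^{O(1)}$, where $r$ is the rank and $\|H\|$ is the size of $H$.

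Exact algorithms were obtained by Lanzinger, Razgon and Unterberger~\cite{LRU}, who studied the following problem.
\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{$f$-width-check}}\\[2pt]
\emph{Input} & A hypergraph $H$ with $n$ vertices and a rational number $k$.\\
\emph{Parameters} & $k$, the rank $r$ of $H$, and the maximum degree $\Delta$ of $H$.\\
\emph{Output} & Is the $f$-width of $H$ at most $k$?
\end{tabular}
\end{center}
Extending the dealternation technique of Boja\'nczyk and Pilipczuk~\cite{BP}, they showed that this problem is FPT whenever $f$ is \emph{manageable} (see Section~\ref{sec:prelims}). Suppose that sets of cost at most $k$ have at most $p$ vertices; for $\rho$ and $\rho^*$ one can take $p=\lfloor kr\rfloor$. Apart from the cost of evaluating $f$, their explicit running time is
\[
 \exp_3\bigl(2^{O(p)}+(r+\Delta)^{O(1)}\bigr)\,\|H\|^{O(1)},
 \qquad\text{where }\exp_3(x)=2^{2^{2^x}}.
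\]
This is a tower of height four in $k$. In this paper we show that the right height is two. Throughout, we put $d=\max(r,\Delta)$ and $\mu=\min(r,\Delta)$.

\begin{theorem}\label{thm:upper}
Let $f$ be a manageable width function with size bound $\beta$ and evaluation time $t$. Given $p=\beta(k,r)$, \textsc{$f$-width-check} can be solved in time $2^{(p\Delta)^{O(p\Delta)}}\,t(p)\,n$. Moreover,
\begin{enumerate}[label=(\alph*)]
\item $\ghw(H)\le k$ can be decided in time $2^{(r\Delta)^{O(k)}}\,n$;
\item $\fhw(H)\le k$ can be decided in time $2^{(r\Delta\mu^\mu)^{O(k)}}\,n$, which is at most $2^{d^{O(dk)}}\,n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $g$ be any computable function. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm decides $\fhw(H)\le k$ within any of the following time bounds:
\begin{enumerate}[label=(\alph*)]
\item $2^{2^{o(k)}}\,\|H\|^{O(1)}$, even if $r=3$, $\Delta\le500$ and $k$ is an integer;
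\item $g(d)\cdot 2^{d^{\,k\cdot o(d)}}\,\|H\|^{O(1)}$;
\item $2^{d^{\,g(k)\cdot o(d)}}\,\|H\|^{O(1)}$.
\end{enumerate}
\end{theorem}

In this sense the parameter dependence of $\fhw$ is $2^{d^{\Theta(dk)}}$. The theorems also separate the two measures, since Theorem~\ref{thm:lower}(b) excludes for $\fhw$ the running time that Theorem~\ref{thm:upper}(a) achieves for $\ghw$. We do not prove a matching lower bound for $\ghw$.

Doubly exponential lower bounds for problems in NP have typically been derived from the Exponential Time Hypothesis~\cite{CPP,FGK}. We do not use that hypothesis. See Molter~\cite{Mol} for other running-time lower bounds that assume only $\mathrm{FPT}\ne\mathrm{W}[1]$.

Our algorithm combines two earlier ideas. From~\cite{LRU} we take the division of a bag into the components that meet a separator and the remaining components, of which only the cost matters. From Bodlaender and Kloks~\cite{BK} and Lagergren and Arnborg~\cite{LA} we take the compression of cost sequences to typical sequences. We apply this compression directly to trees of bags, under a domination order that is preserved along a tree decomposition. This avoids elimination forests and the tables of ancestry relations used in~\cite{LRU}, and saves two exponentials.

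A typical sequence can be as long as the number of distinct costs, and $\rho^*$ can take exponentially many values below $k$. The lower bound shows that this is a real obstacle. We construct a hypergraph with a few long, disjoint lanes which every cheap decomposition must traverse side by side. The lanes interact only through their common budget. Exponentially small differences in cost nevertheless force them to take turns for exponentially many rounds, and each round checks one element of a set cover instance.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:overview} states the three main technical results and derives both theorems from them. They are proved in Sections~\ref{sec:dp}, \ref{sec:red} and~\ref{sec:scales}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$. Logarithms are binary.

\smallskip\noindent\textbf{Graphs \& Hypergraphs\quad}
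Hypergraphs are finite and every vertex lies in an edge. The \emph{rank} is the largest size of an edge, and the \emph{degree} is the largest number of edges containing one vertex. Two distinct vertices are \emph{adjacent} if some edge contains both. This defines the \emph{primal graph}, in which we measure connectivity and distance. The hypergraph $H[U]$ has vertex set $U$ and the non-empty sets $e\cap U$, $e\in E(H)$, as edges. To keep bounds simple we assume $r,\Delta\ge2$ and $k\ge1$.

\smallskip\noindent\textbf{Hypergraph Decompositions\quad}
A \emph{tree decomposition} $(T,B)$ assigns a bag $B(t)\subseteq V(H)$ to each node of a tree $T$, so that every edge lies in a bag and the nodes containing any given vertex form a subtree. We use two standard facts. The nodes whose bags meet a given connected set form a subtree, and pairwise intersecting subtrees of a tree have a common node (the Helly property). In particular, every clique lies in a bag, so $H$ and its primal graph have the same tree decompositions. Bodlaender's algorithm~\cite{Bod} finds a tree decomposition with bags of size at most $p$, or reports that there is none, in time $2^{O(p^3)}n$.

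\smallskip\noindent\textbf{Edge Covers\quad}
For $U\subseteq V(H)$, $\rho(U)$ is the least number of edges covering $U$. The number $\rho^*(U)$ is the least total of a non-negative edge weighting that gives each vertex of $U$ weight at least $1$. We write $\rho^*(H)$ for $\rho^*(V(H))$. A \emph{fractional independent set} is a non-negative vertex weighting $\omega$ with $\omega(e)\le1$ for every edge $e$. By linear programming duality, $\rho^*(U)$ is the maximum of $\omega(U)$ over these weightings. In particular $|U|\le r\rho^*(U)\le r\rho(U)$.

\smallskip\noindent\textbf{Manageable Width Functions\quad}
A \emph{width function} assigns a real number $f(U)=f_H(U)\ge0$ to each hypergraph $H$ and each $U\subseteq V(H)$. It is \emph{manageable}~\cite{LRU} if the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item If $U\subseteq U'$ then $f(U)\le f(U')$.
\item There is a function $g_f$, monotone in both arguments, such that $f(U\cup U')=g_f(f(U),f(U'))$ whenever $U,U'$ are non-empty and no edge meets both.
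\item There is a computable \emph{size bound} $\beta$ such that $f(U)\le k$ implies $|U|\le\beta(k,r)$.
\item $f_H(U)$ depends only on the isomorphism type of $H[U]$.
\item $f_H(V(H))$ can be computed within a computable, non-decreasing \emph{evaluation time} $t(|V(H)|)$.
\end{enumerate}
Both $\rho$ and $\rho^*$ are manageable, with addition as $g_f$. A set $U$ is \emph{feasible} if $f(U)\le k$, and a tree decomposition is feasible if all its bags are. We work on a word RAM and count a comparison between values of $f$, or with $k$, as one step.

\smallskip\noindent\textbf{Parameterised Complexity\quad}
\textsc{Multicoloured Clique} asks whether a graph whose vertices are partitioned into $\kappa$ classes has a clique with a vertex in each class. It is W[1]-complete with parameter $\kappa$~\cite{FHRV}. In Theorem~\ref{thm:lower}, $o(x)$ has its effective meaning: it stands for $x/\iota(x)$, where $\iota$ is computable, non-decreasing and unbounded.

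\section{Technical Overview}\label{sec:overview}

\subsection{The Upper Bound}

The running time of our algorithm depends on the size of feasible sets, on their diameter, and on the number of their costs.

\begin{theorem}[Extended version of Theorem~\ref{thm:upper}]\label{thm:dp}
Let $f$ satisfy (M1) and (M2). Suppose that $p,R,\nu$ are positive integers such that, for the input $(H,k)$,
\begin{enumerate}[label=(\roman*)]
\item every feasible set has at most $p$ vertices;
\item any two vertices of a connected feasible set are at distance at most $R$;
\item $f$ takes at most $\nu$ values on feasible sets.
\end{enumerate}
Put $N=30p^2(r\Delta)^R\nu$. Given $p$, one can decide whether $H$ has $f$-width at most $k$ using $2^{O(N^2)}n$ steps and evaluations of $f$ on sets of size at most $p$.
\end{theorem}

We prove this in Section~\ref{sec:dp}. To apply it to $\rho^*$, we combine a support bound in the style of F\"uredi~\cite{Fur} with Hadamard's inequality.

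\begin{lemma}\label{lem:values}
On the vertex sets of $H$, the function $\rho^*$ takes at most $(k+1)\mu^{\mu k}$ values in $[0,k]$.
\end{lemma}
\begin{proof}
Let $0<\rho^*(U)\le k$. Take a basic optimal cover of $U$, with $s$ edges of positive weight. Then $s\le|U|\le rk$. Let $\omega$ be an optimal dual solution supported on $U$. By complementary slackness, $\omega(e)=1$ for each of these $s$ edges. Summing over them gives $s\le\Delta\,\omega(U)\le\Delta k$. Hence $s\le\mu k$.

The positive weights solve a non-singular $s\times s$ system with coefficients in $\{0,1\}$ and right-hand side $\mathbf 1$. Its columns have at most $r$ ones and its rows at most $\Delta$ ones. By Hadamard's inequality the determinant has absolute value at most $D=\mu^{\mu k/2}$. So $\rho^*(U)$ is a fraction with denominator at most $D$, and $[0,k]$ contains at most $(k+1)D^2$ such fractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
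If $r>p$ we reject, since every edge must lie in a bag. Otherwise take $R=p$. For a feasible set $U$, the hypergraph $H[U]$ has at most $p\Delta$ edges, and it is described by listing at most $\Delta$ of them for each vertex. By (M4) we can take $\nu=(p+1)(p\Delta+1)^{p\Delta}$. Thus $N=(p\Delta)^{O(p\Delta)}$. We evaluate $f(U)$ by constructing $H[U]$ and using (M5).

For $\rho$ and $\rho^*$ take $p=\lfloor kr\rfloor$ and $R=2\lfloor k\rfloor$. Condition (ii) holds because an induced path with $2\lfloor k\rfloor$ edges contains more than $k$ pairwise non-adjacent vertices. For $\rho$ take $\nu=\lfloor k\rfloor+1$, and for $\rho^*$ use Lemma~\ref{lem:values}. Both functions can be evaluated in time $2^{O(p\Delta)}$, which is absorbed by $2^{O(N^2)}$.
\end{proof}

By trying all candidate values, one can also compute $\ghw(H)$ and $\fhw(H)$ exactly within the same bounds whenever they are at most $k$.

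\subsection{Scales and the Lower Bound}

The lower bound needs a converse to Lemma~\ref{lem:values}, that is, hypergraphs with many equally spaced fractional cover numbers. They must also have a path-like layout, so that a decomposition can exchange one for another at small extra cost.

\begin{definition}[Scale]
A \emph{scale} with $\ell$ blocks and \emph{range} $Z$ is a sequence of hypergraphs $L_0,\dots,L_{Z-1}$ on a common vertex set $W$, partitioned into blocks $W_1,\dots,W_\ell$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item Every edge lies within one block or two consecutive blocks.
\item There are rationals $\alpha$ and $0<\eps\le1/Z$ such that $\rho^*(L_z)=\alpha+z\eps$ for all $z$.
\item Some weighting $\omega$ is a fractional independent set of every $L_z$ and satisfies $\omega(W)\ge\alpha-\frac12$ and $\omega(W_j)\le3$ for all $j$.
\end{enumerate}
The scale has \emph{size} $\sigma\ge3$ if $\sigma$ bounds all block sizes, ranks and degrees.
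\end{definition}

\begin{lemma}\label{lem:scales}
For every $\ell\ge1$ and every power of two $h\ge2$ there are
\begin{enumerate}[label=(\alph*)]
\item a scale with $\ell$ blocks, range $2^\ell$, size $4$ and rank at most $3$, in which $\alpha=\omega(W)=2\ell$ and $\eps=2^{-\ell}$;
\item a scale with $\ell+1$ blocks, range $h^{h\ell}$, size $8h+1$ and rank $8h$.
\end{enumerate}
Each $L_z$, as well as $\alpha$ and $\eps$, can be computed in time polynomial in $\ell$ and the size.
\end{lemma}

An instance of \textsc{Colourful Cover} consists of non-empty families $\mathcal F_1,\dots,\mathcal F_C$ of subsets of $[m]$. It asks for sets $F_i\in\mathcal F_i$ with $F_1\cup\dots\cup F_C=[m]$.

\begin{lemma}[Reduction Lemma]\label{lem:red}
Take an instance of \textsc{Colourful Cover} and a scale with $\ell$ blocks, size $\sigma$ and range $Z\ge4C^3(m+2)$. Put
\[
 \theta=C^2(m+1)+C-1,\qquad K=416+\ell+\alpha,\qquad k=(C+1)K+15+\theta\eps .
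\]
From the instance and $L_0,\dots,L_\theta$ one can construct in polynomial time a hypergraph $H$ such that $\fhw(H)\le k$ if and only if the instance has a solution. Every edge of $H$ has size at most $3$ or is a copy of an edge of the scale. The degree of $H$ is at most $\max(500,3\sigma+6)$.
\end{lemma}

By (S3) we have $\alpha\le3\ell+\frac12$, and hence $\ell\le k\le1000C\ell$. We prove Lemma~\ref{lem:red} in Section~\ref{sec:red} and Lemma~\ref{lem:scales} in Section~\ref{sec:scales}. The remaining ingredient is the known fact that set cover is W[1]-hard already over a universe of logarithmic size~\cite{KLM,Lin}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an instance of \textsc{Multicoloured Clique} with $\kappa\ge3$ classes and $n_0$ vertices, and with an edge between every two classes. Name the vertices by strings of $s=\lceil\log n_0\rceil$ bits. The universe consists of the tuples $(i,j,j',a)$ with distinct $i,j,j'\in[\kappa]$ and $a\in[s]$. For every pair of classes there is a family, with one set for each edge between these classes. Suppose that an edge joins a vertex $v$ of class $i$ to class $j$. Then, for all $j'$ and $a$, its set contains $(i,j,j',a)$ if bit $a$ of $v$ is $1$, and $(i,j',j,a)$ otherwise. The same rule is applied to its other end.

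The elements $(i,j,j',a)$ and $(i,j',j,a)$ are both covered exactly when the edges chosen for $\{i,j\}$ and $\{i,j'\}$ agree in bit $a$ of their ends in class $i$. Hence this instance of \textsc{Colourful Cover} is equivalent to the given one. It has $C=\binom\kappa2$ and $m\le\kappa^3s$.

We may assume that $s$ exceeds any prescribed computable function of $\kappa$, since otherwise brute force runs in FPT time. In particular, $s^2\ge4C^3(m+C+2)$. In each case below we choose a scale of range at least $s^2$ whose size and number of blocks are at most $s$. Then Lemma~\ref{lem:red} gives $H$ in time $n_0^{O(1)}$. We show that the doubly exponential factor of the supposed algorithm is at most $2^s\le2n_0$. This puts \textsc{Multicoloured Clique} in FPT. We may assume that $g$ is non-decreasing.

(a) Use Lemma~\ref{lem:scales}(a) with $\ell=\lceil2\log s\rceil+1$. We first arrange that $k$ is an integer. Adding a dummy element to the universe and to every set increases $\theta$ by $C^2\equiv1\pmod{C+1}$. After at most $C$ such additions, $z_0=(2^\ell-\theta)/(C+1)$ is an integer, and $0\le z_0\le2^{\ell-1}$. Discard the first $z_0$ members of the scale. What remains is a scale of range at least $s^2$ with $\alpha=2\ell+z_0\eps$, and it gives $k=(C+1)(416+3\ell)+16$. The hypergraph $H$ has rank $3$ and degree at most $500$, and $\log s\le k\le4000C\log s$. For large $s$ we have $\iota(k)\ge4000C$, and so $2^{k/\iota(k)}\le s$.

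For the other parts we use Lemma~\ref{lem:scales}(b) with $h\ge32$. The hypergraph $H$ contains copies of members of the scale, so $h\le d\le25h\le h^2$. Also $k\le2000C\ell$.

(b) Choose $h$, depending only on $\kappa$, with $\iota(h)\ge10^6C$. Then $g(d)$ is bounded by a computable function of $\kappa$. Let $\ell$ be least with $h^{h\ell}\ge s^2$. For large $s$ we have $h^{h\ell}\le s^3$, and therefore
$d^{kd/\iota(d)}\le(h^{h\ell})^{10^5C/\iota(h)}\le s$.

(c) Let $\ell=1$ and let $h$ be the least power of two with $h^h\ge s^2$. Then $h^h\le((h/2)^{h/2})^4\le s^8$. Since $h$ grows with $s$, for large $s$ we get
$d^{g(k)d/\iota(d)}\le s^{400\,g(2000C)/\iota(h)}\le s$.
\end{proof}

\section{A Dynamic Programming Algorithm over Sketches}\label{sec:dp}

In this section we prove Theorem~\ref{thm:dp}. We process a tree decomposition of small ordinary width from its leaves to its root. At each node we store small trees of bags, called sketches, which summarise feasible decompositions of the part processed so far.

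\subsection{Setup and Domination}

Let $G$ be the primal graph of $H$ and let $V=V(H)$. If $G$ has no tree decomposition with bags of size at most $p$, we reject. Otherwise we compute such a \emph{reference decomposition}. We may assume that it is rooted, has $O(n)$ nodes, and has at most two children at each node.

For a reference node $x$, let $X_x$ be its bag and let $V_x$ be the union of the bags at and below $x$. Let $A_x$ be the intersection of $X_x$ with the parent bag; at the root, $A_x=\emptyset$. No edge of $G$ joins $V_x\setminus A_x$ to $V\setminus V_x$. If $y$ ranges over the children of $x$, then $V_y\cap X_x=A_y$, and $V_x$ is the disjoint union of $X_x$ and the sets $V_y\setminus A_y$.

\begin{definition}[Domination]
For $U,U'\subseteq V_x$ we write $U\preceq_xU'$ if $U\cap A_x=U'\cap A_x$ and
\[
 f(U\cup Y)\le f(U'\cup Y)\qquad\text{for every }Y\subseteq V\setminus V_x .
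\]
Let $\core_x(U)$ be the union of the components of $G[U]$ that meet $A_x$. Put $\val_x(U)=f(U\setminus\core_x(U))$, except that $\val_x(U)=-1$ if $U=\core_x(U)$.
\end{definition}

The core is the $A_x$-ball in the terminology of~\cite{LRU}. The relation $\preceq_x$ is a preorder. If $U\preceq_xU'$ and $U'$ is feasible, then so is $U$.

\begin{lemma}\label{lem:dom}
Let $U,U'\subseteq V_x$.
\begin{enumerate}[label=(\alph*)]
\item $U\cap A_x\preceq_xU$.
\item If $U\cap X_x=U'\cap X_x$ and $U\cap V_y\preceq_yU'\cap V_y$ for each child $y$ of $x$, then $U\preceq_xU'$.
\item If $\core_x(U)=\core_x(U')$ and $\val_x(U)\le\val_x(U')$, then $U\preceq_xU'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Y\subseteq V\setminus V_x$. Part (a) follows from (M1). For (b), turn $U\cup Y$ into $U'\cup Y$ by exchanging its part inside $V_y$, for one child $y$ at a time. By the definition of $\preceq_y$, no exchange decreases $f$.

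For (c), let $Q$ be the common core. No edge meets both $Q\cup Y$ and $U\setminus Q$, and the same holds for $U'$. If $U=Q$, use (M1). Otherwise $U\setminus Q$ and $U'\setminus Q$ are non-empty and $f(U\setminus Q)\le f(U'\setminus Q)$. This is the required inequality if $Q\cup Y=\emptyset$, and it implies that inequality by (M2) otherwise.
\end{proof}

\subsection{Sketches}

A \emph{contraction} from a tree $T'$ to a tree $T$ is a surjection $\varphi$ on nodes whose fibres are connected, such that contracting the fibres yields $T$. If $B$ assigns bags to the nodes of $T$, we call $(T',B\circ\varphi)$ a \emph{stretching} of $(T,B)$. A stretching of a stretching is a stretching. A stretching of a subtree of $T$ extends to a stretching of $T$: attach each edge that leaves the subtree to some node of the corresponding fibre.

\begin{definition}[Sketches and trunks]
A \emph{sketch} at $x$ is a tree with feasible bags contained in $V_x$, in which every vertex of $A_x$ occurs, and in which the occurrences of each vertex that occurs form a subtree. A \emph{trunk} is a sketch obtained by restricting a feasible tree decomposition of $G[V_x]$ to a subtree.

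For sketches on the same tree, $\mathbf s\preceq_x\mathbf s'$ means that $\preceq_x$ holds at every node. A sketch is \emph{sound} if each of its stretchings has a further stretching $\mathbf s'$ such that $\mathbf t\preceq_x\mathbf s'$ for some trunk $\mathbf t$.
\end{definition}

Three facts follow directly. A stretching of a trunk is a trunk. A stretching of a sound sketch is sound. If $\mathbf s$ is sound and $\mathbf s\preceq_x\mathbf s'$, then $\mathbf s'$ is sound.

We use the following operations.
\begin{description}
\item[Combination.] Take a tree decomposition $(T,B^0)$ of $G[X_x]$. For each child $y$ of $x$, take a subtree $T_y$ of $T$ and a sketch $(T_y,B^y)$ at $y$ with $B^y(t)\cap A_y=B^0(t)\cap A_y$ for all $t\in T_y$. The result is $(T,B)$, where
\[
 B(t)=B^0(t)\cup\bigcup_{y:\,t\in T_y}B^y(t).
\]
The operation is allowed only if all these bags are feasible.
\item[Pruning.] Restrict a sketch at $x$ to a subtree in which every vertex of $A_x$ occurs.
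\item[Shortcut.] In a sketch $(T,B)$ at $x$, take a path $t_0,\dots,t_j$ with $j\ge2$ whose inner nodes have degree two. Suppose that all its bags have the same core, and that $\val_x(B(t_0))\le\val_x(B(t_i))\le\val_x(B(t_j))$ for all $i$. Replace the path by the edge $t_0t_j$.
\end{description}
In a combination we have
\begin{equation}\label{eq:comb}
 B(t)\cap X_x=B^0(t),\qquad
 B(t)\cap V_y=\begin{cases}B^y(t)&\text{if }t\in T_y,\\ B^0(t)\cap A_y&\text{otherwise.}\end{cases}
\end{equation}
Hence its result is a sketch at $x$. So are the results of the other two operations; for a shortcut, note that all bags on the path agree on $A_x$.

\begin{lemma}\label{lem:sound}
Each of the three operations, applied to sound sketches, gives a sound sketch.
\end{lemma}
\begin{proof}
In each case we start from an arbitrary stretching of the result.

\emph{Combination.} The stretching is itself a combination of sound sketches. For one child $y$ after the other, stretch $T_y$ as provided by soundness and extend this to a stretching of the whole tree. Trunks remain trunks under later stretchings. So we reach a combination $(T,B)$ together with trunks $(T_y,\hat B^y)\preceq_y(T_y,B^y)$ for all children $y$. Combine these trunks with $B^0$ to get $(T,\hat B)$. By \eqref{eq:comb} and Lemma~\ref{lem:dom}(b), $\hat B(t)\preceq_xB(t)$ for all $t$. In particular, the bags $\hat B(t)$ are feasible.

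For each $y$, attach to $T_y$ the branches that complete $(T_y,\hat B^y)$ to a feasible decomposition of $G[V_y]$. Every edge of $G[V_x]$ lies in $G[X_x]$ or in some $G[V_y]$, so it lies in a bag. Every vertex of $A_y$ occurs in $T_y$, so its occurrences in the new branches are connected to its occurrences in $T$. We obtain a feasible tree decomposition of $G[V_x]$, and $(T,\hat B)$ is a trunk.

\emph{Pruning.} Extend the stretching to the unpruned sketch, and apply soundness to obtain $\mathbf t\preceq_x\mathbf s'$. Restrict both to the preimage of the pruned tree. Corresponding bags agree on $A_x$, so the restriction of $\mathbf t$ contains all vertices of $A_x$ and is a trunk.

\emph{Shortcut.} In the stretching, exactly one edge joins the fibres of $t_0$ and $t_j$. Subdivide it with $j-1$ nodes carrying the bag $B(t_j)$. This is a further stretching $\mathbf s'$. If the new nodes carry $B(t_1),\dots,B(t_{j-1})$ instead, we get a stretching $\mathbf s$ of the original sketch, and $\mathbf s$ is sound. By Lemma~\ref{lem:dom}(c) we have $\mathbf s\preceq_x\mathbf s'$. Hence $\mathbf s'$ is sound and has a stretching as required.
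\end{proof}

The \emph{type} of a sketch at $x$ is the isomorphism class of its tree, with each node labelled by the core and the value of its bag. The next lemma uses the typical sequence argument of~\cite{BK}.

\begin{lemma}\label{lem:size}
A sketch at $x$ that has at most $p+1$ leaves and admits no shortcut has at most $N$ nodes. Such sketches have $2^{O(N^2)}$ types.
\end{lemma}
\begin{proof}
Let $D$ be the set of vertices at distance at most $R$ from $A_x$. A closed neighbourhood has at most $r\Delta$ vertices, so $|D|\le p(r\Delta)^R$. The components of a feasible set $U$ are feasible. By (ii), $\core_x(U)\subseteq D$, and so $\core_x(U)=\core_x(U\cap D)$.

The tree is the union of at most $2p$ paths whose inner nodes have degree two. Along such a path, each vertex of $D$ enters the bag at most once and leaves it at most once. So the path splits into at most $2|D|+1\le3p(r\Delta)^R$ segments on which the core is constant.

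Consider a subpath of a segment that has at least three nodes and starts with its largest value. Its smallest value cannot occur in the third position or later, as that would give a shortcut. So the smallest value occurs in the second position and never again. The same holds with largest and smallest exchanged. By induction, in any subpath that starts with one of its extreme values, the values after the first are pairwise distinct. Apply this on both sides of a node of largest value in the segment. As there are at most $\nu+1$ values, the segment has at most $2\nu+3\le5\nu$ nodes.

In total there are at most $2p\cdot3p(r\Delta)^R\cdot5\nu=N$ nodes. There are $N^{O(N)}$ trees of this size and at most $2^{|D|}(\nu+1)=2^{O(N)}$ labels.
\end{proof}

\subsection{The Algorithm}

We compute a table $\mathcal S_x$ of sketches for each reference node $x$, children first. Enumerate all allowed combinations at $x$ whose tree has at most $3N$ nodes, and in which each $(T_y,B^y)$ is a stretching of a member of $\mathcal S_y$. For each of them, enumerate all prunings with at most $p+1$ leaves. Apply shortcuts to each pruning until none is possible. Insert the result into $\mathcal S_x$, unless the table already has a sketch of the same type. Accept if the table of the root is non-empty.

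\begin{lemma}\label{lem:complete}
If $G$ has a feasible tree decomposition, then every table is non-empty.
\end{lemma}
\begin{proof}
Let $(T^*,B^*)$ be feasible. Fix a node $o$ of $T^*$, and for every vertex $v$ a node $o_v$ whose bag contains $v$. For $U\subseteq V$, let $T^*[U]$ be the smallest subtree containing $o$ and all $o_v$ with $v\in U$. It has at most $|U|+1$ leaves. We prove the following by induction on $x$.
\begin{quote}
Some member of $\mathcal S_x$ has a stretching $(T^*[A_x],B^x)$ with $B^x(t)\preceq_xB^*(t)\cap V_x$ for all $t$.
\end{quote}

Let $T=T^*[X_x]$ and $B^0(t)=B^*(t)\cap X_x$. By the Helly property, $(T,B^0)$ is a tree decomposition of $G[X_x]$. For each child $y$, let $T_y=T^*[A_y]$ and take $B^y$ from the induction hypothesis. Let $\varphi_y$ be the corresponding contraction from $T_y$ to the stored sketch. These data agree on the sets $A_y$. Let $(T,B)$ be their combination. By \eqref{eq:comb} and Lemma~\ref{lem:dom}(a,b), we have $B(t)\preceq_xB^*(t)\cap V_x$ for all $t$. So the combination is allowed.

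Mark an edge of $T$ if $B^0$ differs at its ends, if it leaves some $T_y$, or if it joins two fibres of some $\varphi_y$. At most $p+1$ edges leave any subtree of $T$, because they lead to distinct leaves. Thus at most $(p+2)(p+1)+2(N-1)<3N$ edges are marked. Contract all unmarked edges. The result is a combination that the algorithm enumerates, and $(T,B)$ is a stretching of it.

The image of $T^*[A_x]$ has at most $p+1$ leaves and contains all vertices of $A_x$. So the algorithm considers the pruning to this image. The restriction of our contraction to $T^*[A_x]$ gives a stretching of this pruning with the required property.

The property survives each shortcut. To see this, compose the contraction with the map that sends $t_1,\dots,t_{j-1}$ to $t_0$. By Lemma~\ref{lem:dom}(c), this can only decrease bags with respect to $\preceq_x$. By the same lemma, the property also survives the replacement of a sketch by a stored one of the same type.
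\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
By Lemma~\ref{lem:sound} and induction, all stored sketches are sound. If the root table is non-empty, there is therefore a trunk at the root, and $G$ has a feasible tree decomposition. The converse is Lemma~\ref{lem:complete}.

By Lemma~\ref{lem:size}, each table has $2^{O(N^2)}$ members, each with at most $N$ nodes. At a reference node there are $N^{O(N)}$ choices for the tree, its subtrees and the contractions, and at most $2^{3pN}$ choices for $B^0$. Each choice is processed with $2^{O(N^2)}$ steps and evaluations. Sets with more than $p$ vertices are discarded without being evaluated. There are $O(n)$ reference nodes, and the time for computing the reference decomposition is absorbed.

Finally, $R$ and $\nu$ need not be known. In the enumeration, $3N$ can be replaced by $(p+2)(p+1)+1$ plus twice the largest size of a sketch in a child table, as the proof of Lemma~\ref{lem:complete} shows.
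\end{proof}

\section{The Reduction Lemma}\label{sec:red}

In this section we prove Lemma~\ref{lem:red}. We build one lane for each family, and one more lane that serves as a clock. A lane has a gadget for each set of its family. A gadget can be bypassed or followed along a route of alternating gates and rests. Later gates are slightly more expensive and later rests are slightly cheaper. A lane can thus pass its next gate only when the other lanes have advanced far enough. Rest $t$ carries a small surcharge if the set misses the element $t$, and the clock cannot afford $C$ surcharges at once.

Note that $\theta\le C^2(m+2)$. The assumption on $Z$ therefore gives $\theta<Z$ and
\begin{equation}\label{eq:fine}
 (C+1)\,\theta\eps\le\tfrac12 .
\end{equation}

\subsection{The Construction}

Put $\mathcal F_{C+1}=\{[m]\}$ and $P=\lfloor k\sigma\rfloor+1$. There are lanes $1,\dots,C+1$, and the last one is the \emph{clock}.

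\smallskip\noindent\textbf{Positions\quad}
Every lane has positions $0,\dots,J$. Lane $i$ starts with $12P$ \emph{free} positions. Then, for each $F\in\mathcal F_i$, it has a \emph{gadget} followed by $12$ free positions. It ends with at least $12P$ further free positions, padded so that $J$ is the same in all lanes. A gadget consists of the positions
\[
 \text{rest }0,\ \text{gate }1,\ \text{rest }1,\ \dots,\ \text{gate }m+1,\ \text{rest }m+1 .
\]
Let $\chi_F(t)=1$ if $t\in[m]\setminus F$, and $\chi_F(t)=0$ otherwise. Position $x$ of lane $i$ has the \emph{reading}
\[
 z(x)=\begin{cases}
 C(m+1)&\text{if $x$ is free},\\
 C(m+1-t)+\chi_F(t)&\text{if $x$ is rest $t$ of the gadget for $F$},\\
 C\bigl(C(t-1)+i-1\bigr)&\text{if $x$ is gate $t$ of a gadget}.
 \end{cases}
\]
All readings lie between $0$ and $\theta$. A position also has a \emph{penalty} $\pi(x,\delta)$ for each residue $\delta$ modulo $12$:
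\[
\begin{array}{l|ccccccc}
 \delta&-3&-2&-1&0&1&2&\text{other}\\\hline
 \text{free}&0&0&0&0&0&0&16\\
 \text{rest}&16&0&16&16&1^*&1^*&16\\
 \text{gate}&1&15&1&16&1^*&1^*&16
\end{array}
\]
In the clock, the starred entries are replaced by $16$.

\smallskip\noindent\textbf{Strands\quad}
A \emph{strand} is a sequence of disjoint vertex sets, called \emph{modules}. Each vertex of a module is joined to each vertex of the next module by an edge of size two, called a \emph{strand edge}. Every lane consists of the following pairwise disjoint strands:
\begin{itemize}
\item a \emph{main strand} $a_0,\dots,a_J$ and a \emph{phase strand} $b_0,\dots,b_J$;
\item twelve \emph{checker strands}, formed by modules $u_c$ for $-5\le c\le J+6$, where $u_{c+12}$ follows $u_c$;
\item for each $j\in[\ell]$, a \emph{weight strand} $w^j_0,\dots,w^j_J$.
\end{itemize}
We also write $w^0_x$ for $a_x$. The vertices of a module are indexed by \emph{slots}, and all modules of a strand have the same slots. There are four kinds of slots, and they carry the following edges within the lane.
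\begin{description}
\item[Test slots.] Main and phase modules have the $192$ slots in $\mathbb Z_{12}\times[16]$. The module $u_c$ has only the $16$ slots $(c\bmod12,\,q)$ with $q\in[16]$. The vertex of $u_c$ in such a slot is joined by an edge of size two to the vertex in the same slot of
\begin{itemize}
\item $b_y$, whenever $0<|y-c|\le6$;
\item $a_x$, whenever $-3\le c-x\le2$ and $q>\pi(x,c-x)$.
\end{itemize}
Moreover, any three vertices in the same test slot that are pairwise joined by edges of size two form an edge, called a \emph{triangle}.
\item[Idle slots.] Main and phase modules have $16$ idle slots, with no edges of their own.
\item[Link slots.] For each $j\in[\ell]$, the modules $w^{j-1}_x$ and $w^j_x$ have a link slot $j$. Their two vertices in this slot form an edge.
\item[Scale slots.] The module $w^j_x$ has a slot for each vertex of $W_j$. The scale slots of $w^1_x,\dots,w^\ell_x$ carry a copy of $L_{z(x)}$.
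\end{description}
No vertex of a main strand is adjacent to a vertex of a phase strand.

A \emph{state} of a lane is a pair $(x,y)$ of positions. Its \emph{phase} is $y-x$, its penalty is $\pi(x,y-x)$ and its reading is $z(x)$. Its \emph{standard set} is
\[
 S(x,y)=a_x\cup b_y\cup\bigcup_{c=y-5}^{y+6}u_c\cup\bigcup_{j=1}^{\ell}w^j_x .
\]
This set consists of one module from each strand of the lane.

\smallskip\noindent\textbf{Rungs\quad}
Finally we tie the lanes together at both ends. Fix an order on all strands of all lanes. For each $x\in\{0,12,\dots,12(P-1)\}$, take the modules of the sets $S(x,x)$ of all lanes. For every two strands that are consecutive in the order, add a new \emph{connector} vertex. Join it by edges of size two to all vertices of the two selected modules. The selected modules and their connectors form a connected set, called a \emph{left rung}. \emph{Right rungs} are built in the same way at $x\in\{J,J-12,\dots,J-12(P-1)\}$. The $2P$ rungs are pairwise disjoint.

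This completes $H$. The construction takes polynomial time, and the edges have the claimed sizes. A main or phase vertex lies in at most $2\cdot209$ strand edges and at most $10$ other edges. A checker vertex lies in fewer than $100$ edges. A weight vertex lies in at most $2(\sigma+2)+\sigma+2$ edges, and a connector in at most $2\max(209,\sigma+2)$. This gives the claimed degree.

\subsection{Moves and the Cost of Bags}

A \emph{main move} changes a state $(x,y)$ to $(x+1,y)$, and a \emph{phase move} changes it to $(x,y+1)$. Suppose that a lane makes such moves and never has penalty $16$. By the table, it enters a gadget either with phase $-2$ or with phase $1$ or $2$, modulo $12$. In the first case it is forced along the \emph{route}
\[
 (\text{rest }t-1,\,-2)\to(\text{gate }t,\,-3)\to(\text{gate }t,\,-2)\to(\text{gate }t,\,-1)\to(\text{rest }t,\,-2)
\]
for $t=1,\dots,m+1$, where the second coordinate is the phase. The middle state is \emph{peak $t$} and has penalty $15$. In the second case its phase stays in $\{1,2\}$ and its penalty stays $1$ until it leaves the gadget. We call this the \emph{bypass}. The clock has no bypass.

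A lane is \emph{at level $\lambda$} if it is at rest $\lambda$ of a route. It is also at level $0$ if it is at a free position with penalty $0$. These are all the states of penalty $0$. The reading at level $\lambda$ is $C(m+1-\lambda)+\chi$, where the \emph{surcharge} $\chi$ is $\chi_F(\lambda)$ in the gadget for $F$ and $0$ at a free position.

Suppose that lane $i$ is at gate $t$ and that each other lane $j$ is at level $\lambda_j$ with surcharge $\chi_j$. Substituting the readings shows that their sum is at most $\theta$ if and only if
\begin{equation}\label{eq:turn}
 C\Bigl(C(t-1)+i-1-\sum_{j\ne i}\lambda_j\Bigr)+\sum_{j\ne i}\chi_j\ \le\ C-1 .
\end{equation}

The next two lemmas show that $\rho^*$ implements the penalties and readings. A \emph{transversal} is a union of one module from each strand of $H$. Its main and phase modules determine a state for each lane.

\begin{lemma}\label{lem:costlow}
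If the states of a transversal $S$ have penalties $\pi_i$ and readings $z_i$, then
\[
 \rho^*(S)\ge(C+1)K+\sum_{i=1}^{C+1}(\pi_i+z_i\eps).
\]
If a set contains a transversal and two non-consecutive modules of one main or phase strand, then it has $\rho^*>k$.
\end{lemma}
\begin{proof}
In each lane, divide $S$ into groups: the three vertices of each test slot, each idle vertex on its own, the two vertices of each link slot, and all vertices in scale slots together. No edge of $H$ meets two groups. So $\rho^*(S)$ is the sum of the costs of the groups.

Consider a lane in state $(x,y)$. Its idle vertices cost $32$. Each test slot costs at least $2$, since its main and phase vertices are not adjacent. Now take a slot $(y\bmod12,\,q)$ with $q\le\pi(x,y-x)$. Its checker vertex lies in some $u_c$ with $c\equiv y\pmod{12}$. It is not adjacent to the phase vertex, because $|y-c|$ is $0$ or at least $12$. It is not adjacent to the main vertex, because $\pi(x,c-x)=\pi(x,y-x)\ge q$. So this slot costs $3$. The test slots therefore cost at least $384+\pi(x,y-x)$.

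If all weight modules of the lane are at position $x$, the link and scale slots cost $\ell+\alpha+z(x)\eps$. Otherwise the two vertices of some link slot are not adjacent, and the link slots cost at least $\ell+1$. The weighting $\omega$ of (S3) is a fractional independent set on the scale slots of $S$, wherever the modules lie. So the link and scale slots cost at least $\ell+\alpha+\frac12$. By \eqref{eq:fine} this is again at least $\ell+\alpha+z(x)\eps$. Summing over all groups proves the first statement.

For the second, choose the transversal so that it uses one of the two modules. The $16$ idle vertices of the other are adjacent neither to each other nor to the transversal. Hence the cost is at least $(C+1)K+16>k$.
\end{proof}

Call a state \emph{regular} if $-3\le y-x\le2$. We realise moves between regular states as sequences of bags, starting from the standard set.
\begin{itemize}
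\item For a phase move from $(x,y)$, add $b_{y+1}$, remove $b_y$, add $u_{y+7}$ and remove $u_{y-5}$.
\item For a main move from $(x,y)$, add $w^j_{x+1}$ and then remove $w^j_x$, for $j=0,\dots,\ell$ in turn.
\end{itemize}
Both sequences end in the standard set of the new state.

\begin{lemma}\label{lem:costup}
The following bounds on $\rho^*$ hold within one lane, for regular states.
\begin{enumerate}[label=(\alph*)]
\item $S(x,y)$ costs at most $K+\pi(x,y-x)+z(x)\eps$.
\item During a phase move at position $x$ between states of penalties $\pi$ and $\pi'$, every bag costs at most $K+\max(\pi,\pi')+z(x)\eps$.
\item During a main move between states of penalty at most $1$, every bag costs at most $K+14$.
\end{enumerate}
\end{lemma}
\begin{proof}
In all these bags the idle vertices are covered by $32$ edges, since a strand edge covers the two vertices of a slot in consecutive modules. In (a) and (b), the link and scale slots cost $\ell+\alpha+z(x)\eps$. So in these parts only the test slots need attention.

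(a) A vertex of $u_c$ with $c\ne y$ shares an edge with the phase vertex of its slot. All but $\pi(x,y-x)$ vertices of $u_y$ share an edge with the main vertex of their slot. Hence $384+\pi(x,y-x)$ edges suffice.

(b) Consider the bag that contains $b_y$ and $b_{y+1}$. A slot of $u_c$ with $c\notin\{y,y+1\}$ is covered by a triangle and one edge for its main vertex. For each $q\in[16]$ we treat the slots $(y\bmod12,\,q)$ and $((y+1)\bmod12,\,q)$ together.

If $q>\max(\pi,\pi')$, four edges suffice: two join the checker vertices to the main vertices, and two are strand edges. Otherwise five edges suffice. One joins $u_y$ to $b_{y+1}$ and one joins $u_{y+1}$ to $b_y$. A strand edge covers the two remaining phase vertices, and two more edges cover the main vertices. In total the test slots cost at most $384+\max(\pi,\pi')$.

The bag that contains $u_{y-5}$ and $u_{y+7}$ is covered as $S(x,y+1)$ was in (a), using the triangles that these modules form with $b_{y+1}$. Every other bag of the move is a subset of one of these two.

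(c) While $a_x$ and $a_{x+1}$ are both present, cover the two main vertices of each test slot by one edge. In the slots of $u_y$ with $q>1$, use the triangle that also contains the checker vertex. Then the test slots cost at most $385$. By (a), the same bound holds during the rest of the move. At any time, at most two link slots contain three vertices, and each other link slot is covered by its link edge. So the link slots cost at most $\ell+2$.

At step $j$ the bag contains the blocks $W_{\le j}$ at position $x+1$ and at most the blocks $W_{\ge j}$ at position $x$. Here blocks with indices outside $[\ell]$ are empty. Let $z\le\theta$. By (S2), (S3) and \eqref{eq:fine}, $\rho^*(L_z)\le\omega(W)+1$. By (S1), no edge of $L_z$ meets both $W_{\le j}$ and $W_{\ge j+2}$, and the latter set costs at least $\omega(W_{\ge j+2})$. Hence $W_{\le j}$ costs at most $\omega(W_{\le j+1})+1$ in $L_z$. Symmetrically, $W_{\ge j}$ costs at most $\omega(W_{\ge j-1})+1$. Since $\omega(W)\le\rho^*(L_0)=\alpha$, the scale slots cost at most $\alpha+9+2$. The total is at most $32+385+\ell+2+\alpha+11=K+14$.
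\end{proof}

\subsection{From Covers to Decompositions}

\begin{lemma}\label{lem:forward}
If the instance has a solution, then $\fhw(H)\le k$.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_C$ be a solution and put $F_{C+1}=[m]$. We move all lanes from $(0,0)$ to $(J,J)$ through regular states, one move at a time.
\begin{enumerate}
\item Advance from each left rung to the next, one lane after the other, alternating phase and main moves. When all lanes are at a rung, add and remove its connectors one at a time.
\item Move each lane $i$ in turn to rest $0$ on the route for $F_i$, bypassing the earlier gadgets. The free positions before a gadget allow the lane to enter it with phase $-2$ or $1$, as desired.
\item For $t=1,\dots,m+1$, and within each round for $i=1,\dots,C+1$, move lane $i$ from rest $t-1$ to rest $t$.
\item Move each lane in turn to the first right rung, bypassing the remaining gadgets and arriving with phase $0$. Then pass the right rungs as in step~1.
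\end{enumerate}

The resulting sequence of bags is a path decomposition of $H$. Indeed, every vertex is present during one non-empty interval. Consecutive modules of a strand share a bag, and so do a connector and its neighbours. Link and scale edges lie in standard sets. An edge between $a_x$ and $u_c$ lies in $S(x,y)$ for every regular state $(x,y)$, because then $|c-y|\le5$. An edge between $b_y$ and $u_c$ lies in a standard set, unless $c=y-6$. In that case it lies in a bag of the phase move from $y-1$ to $y$. Triangles lie in bags by the Helly property.

While one lane moves, all other lanes have penalty $0$. By Lemma~\ref{lem:costup} and \eqref{eq:fine}, every bag costs at most $(C+1)K+14+\frac12<k$, except during the two phase moves at a peak. This includes the bags with a connector. When lane $i$ passes peak $t$, each bag costs at most $(C+1)K+15$ plus $\eps$ times the sum of the readings. It remains to check \eqref{eq:turn}.

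The lanes $j<i$ are at level $t$ and the lanes $j>i$ are at level $t-1$, so the bracket in \eqref{eq:turn} is zero. At least one of the $C$ other lanes has surcharge $0$. If $i\le C$, the clock is such a lane. If $i=C+1$, then either $t=m+1$ or some $F_j$ with $j\le C$ contains $t$.
\end{proof}

\subsection{From Decompositions to Covers}

We first show that every feasible tree decomposition contains a sweep of the lanes. Its two ends are found by the usual bramble argument for grids; see~\cite{ST}.

\begin{lemma}\label{lem:sweep}
If $\fhw(H)\le k$, then there is a sequence of main and phase moves that takes every lane from a position before its gadgets to a position after them, such that at all times
\begin{equation}\label{eq:budget}
 \sum_{i=1}^{C+1}(\pi_i+z_i\eps)\le15+\theta\eps .
\end{equation}
\end{lemma}
\begin{proof}
Take a feasible tree decomposition. The rank of $H$ is at most $\sigma$, so every bag has fewer than $P$ vertices.

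The \emph{left part} of a strand runs from its module in the first left rung to its module in the last left rung. Consider all unions of a left rung and a path that takes one vertex from each module in the left part of some strand. These sets are connected and pairwise intersecting. By the Helly property, some bag meets all of them. This bag misses one of the $P$ left rungs, so it meets every such path. Hence it contains a whole module from the left part of every strand. Symmetrically, some bag contains a whole module from the right part of every strand.

Consider the bags on the tree path from the first of these bags to the second, and insert the intersection between every two consecutive ones. Each bag of this sequence contains a whole module of every strand. Otherwise some path along that strand would avoid the bag while meeting both end bags, which is impossible. So each bag contains a transversal. By Lemma~\ref{lem:costlow}, any two whole modules of one main or phase strand in a bag are consecutive.

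For each main and phase strand we maintain a pointer to a module contained in the current bag, starting in the left part. Consecutive bags are nested. When the bag grows, the pointers stay. When it shrinks, we take the pointers whose modules are lost, one at a time, and move each to a module of its strand in the smaller bag. Each such step changes the index by one, and all modules pointed to lie in the larger bag throughout. Thus Lemma~\ref{lem:costlow} gives \eqref{eq:budget} at all times.

A module that a pointer leaves has lost a vertex, and this vertex never returns. So no pointer visits a module twice, and each pointer moves in one direction only. It ends at distance at most one from the right part. Hence all steps increase the index, and every lane ends beyond its gadgets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
By Lemma~\ref{lem:forward}, it remains to obtain a solution from a sequence of moves as in Lemma~\ref{lem:sweep}. Since $\theta\eps<1$, inequality \eqref{eq:budget} excludes the penalty $16$. So each lane follows the route or the bypass of each of its gadgets, and the clock visits its peaks $1,\dots,m+1$. Moreover, when one lane is at a peak, all others have penalty $0$ and the readings sum to at most $\theta$. Thus \eqref{eq:turn} holds at every peak.

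Let $\lambda_j$ be the number of peaks that lane $j$ has passed so far, and suppose that $\lambda_j\le m$. If $\lambda_j\ge1$, the lane is still on the route of the gadget in which it passed its first peak. In any case its next peak is peak $\lambda_j+1$, and whenever its penalty is $0$ it is at level $\lambda_j$.

We claim that the first $(C+1)m$ peaks are visited by the lanes $1,\dots,C+1$ in cyclic order. Suppose this holds so far, and that it is the turn of lane $i$ in round $t\le m$. Then $\lambda_j=t$ for $j<i$ and $\lambda_j=t-1$ for $j\ge i$, so
\[
 \sum_{j=1}^{C+1}\lambda_j=(C+1)(t-1)+i-1 .
\]
There is a next peak, because the clock has not finished. Let it belong to lane $i'$. The bracket in \eqref{eq:turn} is an integer, so it cannot be positive. For lane $i'$ at gate $\lambda_{i'}+1$ this means
\[
 \sum_{j=1}^{C+1}\lambda_j\ge(C+1)\lambda_{i'}+i'-1 .
\]
This fails for $i'<i$ and for $i'>i$. Hence $i'=i$, which proves the claim.

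For $j\le C$, let $F_j$ be the set in whose gadget lane $j$ passes its first peak. When the clock is at peak $t\le m$, every other lane $j$ is at rest $t$ of this gadget. Now \eqref{eq:turn} reads $\sum_{j\le C}\chi_{F_j}(t)\le C-1$. So some $F_j$ contains $t$, and $F_1,\dots,F_C$ is a solution.
\end{proof}

\section{Constructing Scales}\label{sec:scales}

It remains to prove Lemma~\ref{lem:scales}. Chung, F\"uredi, Garey and Graham~\cite{CFGG} showed that fractional covering numbers can have arbitrary denominators once sets of size three are allowed. Alon and V\~u~\cite{AV}, building on H\aa stad~\cite{Has}, constructed $h\times h$ matrices over $\{0,1\}$ whose inverses have entries of size $h^{\Omega(h)}$. Our two scales exploit these two phenomena. As we need equal spacing and a block structure, we construct them directly.

In both cases we certify $\rho^*$ in the same way. Suppose that a non-negative edge weighting gives every vertex weight exactly $1$, and that a non-negative vertex weighting gives every edge weight exactly $1$. By double counting the two weightings have the same total, and by duality this total is $\rho^*$.

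\begin{proof}[Proof of Lemma~\ref{lem:scales}(a)]
Let $W_j=\{g_j,g'_j,p_j,q_j\}$. Write $z2^{-\ell}=\sum_{j=1}^\ell c_j2^{-j}$ with $c_j\in\{0,1\}$. Put $\tau_{\ell+1}=0$ and $\tau_j=(c_j+\tau_{j+1})/2$, so that $\tau_1=z2^{-\ell}$. For each $j$, the hypergraph $L_z$ has the following edges, which we list with their weights:
\begin{itemize}
\item $\{g_{j-1},p_j,q_j\}$ with weight $\tau_j$, where $g_0$ is omitted;
\item $\{g_j,p_j\}$ and $\{g_j,q_j\}$, each with weight $(1-\tau_{j+1})/2$;
\item if $c_j=1$, the edge $\{g'_j\}$ with weight $1$;
\item if $c_j=0$, the edges $\{g'_j,p_j\}$ and $\{g'_j,q_j\}$, each with weight $1/2$.
\end{itemize}
Every vertex receives weight $1$, and the total is $2\ell+\tau_1$. Give $p_j$ and $q_j$ the weight $2^{-j}$, give $g_j$ the weight $1-2^{-j}$, and give $g'_j$ the weight $1-(1-c_j)2^{-j}$. Then every edge has weight $1$. Hence $\rho^*(L_z)=2\ell+z2^{-\ell}$. For (S3), let $\omega$ be $1$ on all $g_j$ and $g'_j$, and $0$ elsewhere. The remaining conditions are immediate.
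\end{proof}

The second scale uses that two applications of a Hadamard matrix multiply $h$ numbers by $h$ at once. By feeding each product into the next coordinate, one block gains a factor of $h^h$ in precision.

\begin{proof}[Proof of Lemma~\ref{lem:scales}(b)]
Put $Z=h^{h\ell}$, $q=2h-1$ and $q'=8h$. The Sylvester--Hadamard matrix of order $h$ is a symmetric $\pm1$ matrix whose square is $hI$. Its first column consists of ones, and its other columns sum to zero. Let $A$ be block diagonal with $\ell$ copies of this matrix.

\emph{A linear system.} Take variables $\xi_j,\eta_j$ for $j\in[h\ell]$, put $\xi_{h\ell+1}=0$, and define the linear forms
\[
 \Phi_j=(A\eta)_j-\xi_{j+1},\qquad \Psi_j=(A\xi)_j-\eta_j .
\]
\emph{Group} $i\in[\ell]$ consists of the $2h$ variables and $2h$ forms with indices $(i-1)h<j\le ih$. A form of group $i$ has at most $h+1\le q$ non-zero coefficients. They are all $\pm1$ and belong to variables of groups $i$ and $i+1$.

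Give $\Phi_j$ the \emph{multiplier} $\gamma_j=h^{-j}$, and give $\Psi_j$ the multiplier $(A\gamma)_j$. All multipliers are non-negative, because in each group the first entry of $\gamma$ exceeds the sum of the others. Their sum is at most $1+\sum_{i\ge1}h^{-(i-1)h}\le3$. Since $A$ is symmetric and $A^2=hI$,
\begin{equation}\label{eq:identity}
 \sum_j\gamma_j\Phi_j+\sum_j(A\gamma)_j\Psi_j=\sum_j\gamma_j(h\xi_j-\xi_{j+1})=\xi_1 .
\end{equation}
Given $0\le z<Z$, assign to $\xi_j$ the fractional part of $h^{j-1}z/Z$, and to $\eta_j$ the fractional part of $(A\xi)_j$. Then $\xi_1=z/Z$. Every form takes an integer value: this is clear for $\Psi_j$, and $(A\eta)_j\equiv h\xi_j\equiv\xi_{j+1}\pmod1$.

\emph{The hypergraph and its edge weights.} We number the blocks $W_0,\dots,W_\ell$. The block $W_0$ has $q'+1$ vertices, one of which is called $w_0$. For $i\ge1$, the block $W_i$ has three parts: a set $P_i$ with a vertex $v_\zeta$ for each variable $\zeta$ of group $i$, a set $Q_i$ of $2h$ further vertices, and a vertex $v_\Theta$ for each form $\Theta$ of group $i$. There are three kinds of edges.
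\begin{enumerate}
\item Each variable $\zeta$ of group $i$ has edges $e^+_\zeta$ and $e^-_\zeta$, with weights $\zeta/q$ and $(1-\zeta)/q$. The edge $e^\pm_\zeta$ consists of $P_i\setminus\{v_\zeta\}$ and all $v_\Theta$ such that $\zeta$ has coefficient $\pm1$ in $\Theta$. The edge $e^-_{\xi_1}$ also contains $w_0$.
\item Each $v\in Q_i$ has an edge $e_v$ of weight $1/q$. It consists of $Q_i\setminus\{v\}$ and some form vertices of group $i$, chosen as follows. From the edges of the first kind, $v_\Theta$ receives weight $n_\Theta/q$, where $n_\Theta$ is the value of $\Theta$ plus the number of its negative coefficients. This is an integer. It lies in $[0,q]$, being a sum of at most $q$ numbers from $[0,1]$. We put $v_\Theta$ into exactly $q-n_\Theta$ of the edges $e_v$.
\item Each $w\in W_0$ has the edge $W_0\setminus\{w\}$. Let $\tau=(1-\xi_1)/q$ be the weight of $e^-_{\xi_1}$. The edge of $w$ has weight $(1-\tau)/q'$, increased by $\tau$ if $w=w_0$.
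\end{enumerate}
Every vertex receives weight exactly $1$. The total weight is
\[
 \frac{2\ell(q+1)}q+1+\frac{1-\tau}{q'}=\alpha+z\eps,\qquad\text{where}\quad
 \alpha=\frac{2\ell(q+1)}q+1+\frac{q-1}{qq'},\quad \eps=\frac1{qq'Z}.
\]

\emph{Vertex weights.} Give each vertex of $W_0$ the weight $1/q'$, so that the edges of the third kind have weight $1$. Give $v_\Theta$ the multiplier of $\Theta$ divided by $q'$. Compare the coefficients of a variable $\zeta$ on both sides of \eqref{eq:identity}. This shows that the weights assigned so far have the same sum on $e^+_\zeta$ as on $e^-_\zeta$; for $\zeta=\xi_1$, the vertex $w_0$ makes up the difference. Call this sum $s_v$, where $v=v_\zeta$. For $v\in Q_i$, let $s_v$ be the corresponding sum on $e_v$. In both cases $0\le s_v\le4/q'=1/(2h)$.

Let $Y$ be one of the sets $P_i$ or $Q_i$, and put $s_Y=\sum_{v\in Y}s_v\le1$. Give each $v\in Y$ the non-negative weight $s_v+(1-s_Y)/q$. Then $Y\setminus\{v\}$ has weight $1-s_v$. So all edges of the first two kinds also have weight $1$. This proves (S2).

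Condition (S1) holds because a variable of group $i$ occurs only in forms of groups $i-1$ and $i$. For (S3), let $\omega$ be $1/q$ on all $P_i\cup Q_i$, $1/q'$ on $W_0\setminus\{w_0\}$, and $0$ elsewhere. This is a fractional independent set for every $z$. It has total at least $\alpha-1/q'$, and each block has weight at most $2(q+1)/q\le3$. Finally, the rank is $8h$, block sizes and degrees are at most $8h+1$, and all numbers involved have $O(h\ell\log h)$ bits.
\end{proof}

\section{Conclusion \& Future Work}\label{sec:conclusion}

We have shown that manageable $f$-width can be checked in linear time with a doubly exponential parameter dependence, and that the second exponential cannot be removed unless $\mathrm{FPT}=\mathrm{W}[1]$. For fractional hypertree width, the upper and lower bounds match in both $k$ and $d=\max(r,\Delta)$, up to the constant in the top exponent.

Our lower bound needs exponentially many distinct costs below $k$. It therefore says nothing about $\ghw$. For the same reason it says nothing about $\fhw$ in rank two or degree two, where $\rho^*$ is half-integral. In these cases our algorithm is doubly exponential for another reason: the core can change exponentially often along a path.

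\begin{question}
For fixed rank and degree, can $\ghw(H)\le k$ be decided in time $2^{2^{o(k)}}\|H\|^{O(1)}$?
\end{question}

The bound in Theorem~\ref{thm:upper}(b) is $2^{\mu^{O(\mu k)}}n$ as long as $d\le\mu^{O(\mu)}$. We have not determined the right dependence on the larger of $r$ and $\Delta$ beyond that range.

\begin{question}
For fixed rank, can $\fhw(H)\le k$ be decided in time $\Delta^{g(k)}\|H\|^{O(1)}$ for some function $g$?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AV} N.~Alon and V.~H.~V\~u. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A} 79, 1997.
\bibitem{Bod} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{BK} H.~L.~Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21, 1996.
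\bibitem{BP} M.~Boja\'nczyk and M.~Pilipczuk. Optimizing tree decompositions in MSO. \emph{Log. Methods Comput. Sci.} 18, 2022.
\bibitem{CFGG} F.~R.~K.~Chung, Z.~F\"uredi, M.~R.~Garey and R.~L.~Graham. On the fractional covering number of hypergraphs. \emph{SIAM J. Discrete Math.} 1, 1988.
\bibitem{CPP} M.~Cygan, M.~Pilipczuk and M.~Pilipczuk. Known algorithms for edge clique cover are probably optimal. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{FHRV} M.~R.~Fellows, D.~Hermelin, F.~Rosamond and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{FGK} F.~Foucaud, E.~Galby, L.~Khazaliya, S.~Li, F.~Mc~Inerney, R.~Sharma and P.~Tale. Problems in NP can admit double-exponential lower bounds when parameterized by treewidth or vertex cover. arXiv:2307.08149.
\bibitem{Fur} Z.~F\"uredi. Matchings and covers in hypergraphs. \emph{Graphs Combin.} 4, 1988.
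\bibitem{GLPR} G.~Gottlob, M.~Lanzinger, R.~Pichler and I.~Razgon. Complexity analysis of generalized and fractional hypertree decompositions. \emph{J. ACM} 68, 2021.
\bibitem{GMS} G.~Gottlob, Z.~Mikl\'os and T.~Schwentick. Generalized hypertree decompositions: NP-hardness and tractable variants. \emph{J. ACM} 56, 2009.
\bibitem{GM} M.~Grohe and D.~Marx. Constraint solving via fractional edge covers. \emph{ACM Trans. Algorithms} 11, 2014.
\bibitem{Has} J.~H\aa stad. On the size of weights for threshold gates. \emph{SIAM J. Discrete Math.} 7, 1994.
\bibitem{KLM} Karthik C.~S., B.~Laekhanukit and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM} 66, 2019.
\bibitem{Ken} B.~Kenig. Exact minimum fractional-cover separator in FPT time. arXiv:2612.20689.
\bibitem{KLSSX} V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan and J.~Xue. Efficient approximation of fractional hypertree width. In \emph{FOCS}, 2024.
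\bibitem{LA} J.~Lagergren and S.~Arnborg. Finding minimal forbidden minors using a finite congruence. In \emph{ICALP}, 1991.
\bibitem{LR} M.~Lanzinger and I.~Razgon. FPT approximation of generalised hypertree width for bounded intersection hypergraphs. In \emph{STACS}, 2024.
\bibitem{LRU} M.~Lanzinger, I.~Razgon and D.~Unterberger. FPT parameterisations of fractional and generalised hypertree width. arXiv:2507.11080.
\bibitem{Lin} B.~Lin. A simple gap-producing reduction for the parameterized set cover problem. In \emph{ICALP}, 2019.
\bibitem{Mol} H.~Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080.
\bibitem{Raz} I.~Razgon. Constant ratio FPT approximation of hypertree width parameters for hypergraphs of bounded rank. arXiv:2212.13423.
\bibitem{ST} P.~D.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.
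\end{thebibliography}

\end{document}
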